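\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\begin{document}

\title{The codegree threshold for tiling with tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C^k_s$ be the $k$-uniform tight cycle on $s$ vertices. For all $k\ge3$ and $s\ge2k^2$, we determine asymptotically the minimum codegree that forces a perfect $C^k_s$-tiling in a $k$-uniform hypergraph on $n$ vertices. It is $(1+\rho+o(1))n/2$, where $\rho=1/s$ if $k/\gcd(k,s)$ is even, $\rho=1/(2\lfloor s(k-1)/k\rfloor+1)$ if $k$ is odd and coprime to $s$, and $\rho=0$ otherwise.

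Han, Lo and Sanhueza-Matamala proved the first case for $s\ge5k^2$. The second case shows that their conjecture for odd $k$ is false as stated, and becomes true after one rounding. The third case was known when $k$ divides $s$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{perfect $F$-tiling} in a graph or hypergraph $H$ is a family of copies of $F$ whose vertex sets partition $V(H)$. For graphs, the minimum degree needed to force such a tiling is well understood. Hajnal and Szemer\'edi~\cite{HS} found it for cliques, and K\"uhn and Osthus~\cite{KO} found it for every $F$ up to an additive constant. No comparable theorem is known for hypergraphs. In this paper we solve the asymptotic problem for tight cycles whose length is at least twice the square of their uniformity.

\subsection{Tiling thresholds}

A \emph{$k$-graph} is a hypergraph all of whose edges have $k$ vertices. Its \emph{minimum codegree} $\delta_{k-1}(H)$ is the least number of edges containing a set of $k-1$ vertices. For $n$ divisible by $|V(F)|$, let $t(n,F)$ be the largest minimum codegree of an $n$-vertex $k$-graph that has no perfect $F$-tiling.

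R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} determined $t(n,F)$ for large $n$ when $F$ is an edge, and Mycroft~\cite{Myc} determined it asymptotically when $F$ is complete $k$-partite. Few thresholds are known when $F$ is not $k$-partite. One of them is $t(n,K^3_4)=(3/4+o(1))n$, due to Lo and Markstr\"om~\cite{LM} and, in exact form, to Keevash and Mycroft~\cite{KM}. Lang~\cite{Lang} showed that every tiling threshold is asymptotically the largest of three thresholds, corresponding to obstructions of space, divisibility and covering. These still have to be computed for each $F$.

\subsection{Tight cycles}

For $s>k$, the \emph{tight cycle} $C^k_s$ has vertex set $\mathbb Z_s$, and its edges are the intervals of $k$ vertices. If $k$ divides $s$, then $C^k_s$ is $k$-partite and $t(n,C^k_s)=(1/2+o(1))n$ by~\cite{Myc}. Han, Lo and Sanhueza-Matamala studied the remaining lengths.

\begin{theorem}[Han, Lo and Sanhueza-Matamala~\cite{HLS}]\label{thm:HLS}
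Let $k\ge3$ and $s\ge5k^2$. Then $t(n,C^k_s)\le(1/2+1/(2s)+o(1))n$, with equality if $k/\gcd(k,s)$ is even.
\end{theorem}

They call $(k,s)$ \emph{admissible} if $\gcd(k,s)=1$ or $k/\gcd(k,s)$ is even. For non-admissible pairs their lower bound is $(1/2-o(1))n$. For admissible pairs with $k$ odd they gave a better construction and proposed the following.

\begin{conjecture}[{\cite[Section 10]{HLS}}]\label{conj}
If $k\ge3$ is odd, $\gcd(k,s)=1$ and $s\ge5k^2$, then
\[
t(n,C^k_s)=\Big(\frac12+\frac1{4s(k-1)/k+2}+o(1)\Big)n.
\]
\end{conjecture}

Later work has concentrated on finding a single cycle. Piga, Sanhueza-Matamala and Schacht~\cite{PSS} proved that codegree $(1/3+o(1))n$ forces a copy of $C^3_s$ for $s\ge19$. Ma and Rong~\cite{MR} extended this to $C^k_s$ whenever $k/\gcd(k,s)$ is odd and $s\ge20k^2$. To our knowledge, the tiling bounds of~\cite{HLS} have not been improved. We determine the threshold in all cases, and in a wider range of $s$.

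\begin{theorem}\label{thm:main}
Let $k\ge3$ and $s\ge2k^2$. As $n\to\infty$ through the multiples of $s$,
\[
\frac{t(n,C^k_s)}{n}\longrightarrow
\begin{dcases}
\frac12+\frac1{2s}&\text{if $k/\gcd(k,s)$ is even,}\\
\frac12+\frac1{4\lfloor s(k-1)/k\rfloor+2}&\text{if $k$ is odd and $\gcd(k,s)=1$,}\\
\frac12&\text{otherwise.}
\end{dcases}
\]
\end{theorem}

In the second case $s(k-1)/k$ is not an integer, so Conjecture~\ref{conj} fails for every pair to which it applies. The construction behind it is nevertheless asymptotically optimal, once its part sizes are adjusted. The main contribution of this paper is the upper bound in the second and third cases. The argument also gives a short proof of Theorem~\ref{thm:HLS} from Lang's theorem.

\subsection{Organisation of the paper}

Section~\ref{sec:notation} contains notation and an outline of the proof, and Section~\ref{sec:lower} contains the lower bounds. In Section~\ref{sec:switches} we show how to build closed walks around one edge. In Section~\ref{sec:thresholds} we deduce Theorem~\ref{thm:main} from a statement about vertex-weighted $k$-graphs, Lemma~\ref{lem:key}, which is proved in Sections~\ref{sec:light} and~\ref{sec:key}. Section~\ref{sec:remarks} discusses what remains open.

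\section{Notation and sketch of the proof}\label{sec:notation}

Throughout, $3\le k<s$ and
\[
d=\gcd(k,s),\qquad m=k/d,\qquad q=\lfloor s/k\rfloor,\qquad a=\lfloor s(k-1)/k\rfloor .
\]
Let $\rho=1/s$ if $m$ is even, $\rho=1/(2a+1)$ if $k$ is odd and $d=1$, and $\rho=0$ otherwise. The limit in Theorem~\ref{thm:main} is then $(1+\rho)/2$. Except in Section~\ref{sec:lower} we assume $s\ge2k^2$, which gives
\begin{equation}\label{eq:numbers}
q\ge2k,\qquad s>12(k-2),\qquad s>16 .
\end{equation}

We abbreviate $X\setminus\{u\}$ and $X\cup\{v\}$ to $X-u$ and $X+v$. For a set $S$ of $k-1$ vertices in a $k$-graph $H$, its \emph{neighbourhood} $N(S)$ consists of the vertices $v$ such that $S+v$ is an edge. For an edge $X$ and $u\in X$, put $N_X(u)=N(X-u)$. Thus $N_X(u)\cap X=\{u\}$, and $N_{X-u+v}(v)=N_X(u)$ for all $v\in N_X(u)$.

A \emph{closed walk} is a cyclic sequence of exactly $s$ vertices in which any $k$ consecutive terms form an edge. In other words, it is a homomorphism from $C^k_s$ to $H$. Two occurrences of a vertex are at least $k$ places apart, so each vertex occurs at most $q$ times. Given $w\colon V(H)\to\mathbb R$, the \emph{weight} of a set or a closed walk is the sum of the weights of its vertices, counted with multiplicity. We write $\omega$ for the least weight of a closed walk.

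\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

By Lang's theorem and linear programming duality, the main task is to find, for any vertex weights, a closed walk whose average weight is at most that of $H$. We begin with an edge $X$ of small weight and wind around it. To close up after $s$ steps, we must permute $X$ along the way by a permutation with $d$ cycles of length $m$. A vertex of $N_X(u)\cap N_X(v)$ lets us transpose $u$ and $v$. This is the gadget of~\cite[Section 4]{HLS}, in the language of homomorphisms.

The transpositions available at moderate weight either connect all of $X$ or divide it into two classes. A related dichotomy is used in~\cite[Section 9]{HLS}. If $m$ does not divide the class sizes, we can pay for one heavy vertex to cross between the classes. This is enough when $m$ is even.

When $m$ is odd we need a second kind of walk. If every crossing is expensive, then near $X$ the hypergraph resembles a parity construction. This is a local, weighted counterpart of the structure that Ma and Rong~\cite{MR} find in hypergraphs with no closed walk at all. We use it to jump to a new edge, of controlled weight, in which one class has lost two vertices and the other has gained two. As $m$ is odd, at most $(m-1)/2$ jumps make both sizes divisible by $m$. For $d\ge2$ the resulting walk suffices. For $d=1$ we play the two kinds of walk against each other.

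\section{Lower bounds}\label{sec:lower}

The constructions in this section are those of~\cite[Section 3]{HLS}. Only the rounding in the last case is new.

\begin{proposition}\label{prop:lower}
If $3\le k<s$ and $s$ divides $n$, then $t(n,C^k_s)\ge(1+\rho)n/2-k$.
\end{proposition}

\begin{proof}
Partition $n$ vertices into sets $A,B,T$. Take as edges of $H$ the $k$-sets that meet $T$ or have an odd number of vertices in $B$. Then $\delta_{k-1}(H)\ge\min\{|A|,|B|\}+|T|-k+1$.

Suppose that a copy $C$ of $C^k_s$ avoids $T$. Comparing consecutive edges shows that the indicator function of $B$ along $C$ has period $k$, and hence period $d$. So $s/d$ divides $|V(C)\cap B|$, and $m$ divides the odd number $|e\cap B|$ for each edge $e$ of $C$. In particular $m$ is odd, and if $d=1$ then $V(C)\subseteq B$.

If $\rho=0$, take $T=\emptyset$ and choose $|B|\in\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$ not divisible by $s/d$. Then $B$ cannot be tiled, and $\delta_{k-1}(H)\ge n/2-k$.

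If $\rho>0$, take $|T|=\lceil\rho n\rceil-1$ and $|A|=\lceil(n-|T|)/2\rceil$, so that $\delta_{k-1}(H)\ge(1+\rho)n/2-k$. When $m$ is even, every copy of $C^k_s$ meets $T$ and $|T|<n/s$, so there is no perfect tiling. When $k$ is odd and $d=1$, every copy that meets $A$ also meets $T$. Since $A$ contains no edge, a copy has at least $s/k$ vertices outside $A$, and so at most $a$ vertices in $A$. A tiling therefore covers at most $a|T|$ vertices of $A$. But $n>(2a+1)|T|$ gives $|A|>a|T|$.
\end{proof}

\section{Switches}\label{sec:switches}

Let $H$ be a $k$-graph with non-negative vertex weights $w$. We generate walks using $k$ \emph{slots}, indexed by $\mathbb Z_k$, which at all times hold the vertices of an edge. At time $i=1,2,\dots$ we visit slot $i\bmod k$, possibly overwrite its content, and record the vertex $u_i$ that it then holds. Denote the initial content of slot $i$ by $u_i$ for $1-k\le i\le0$. Any $k$ consecutive terms $u_i$ form an edge. Hence $u_1\dots u_s$ is a closed walk provided that
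\begin{equation}\label{eq:close}
\text{after time $s$, slot $i+s$ holds the initial content of slot $i$, for all $i\in\mathbb Z_k$.}
\end{equation}

The \emph{move} $u\mapsto v$ overwrites $u$ by $v$; we allow $v=u$. In a list of moves, each move is made at the first visit to its slot after the preceding move. The time between consecutive moves thus depends only on the ordered pair of slots. A round trip from a slot to itself takes time $k$ if it goes through one other slot, and at most $2k$ if it goes through two.

Let $X$ be an edge. A \emph{switch} for a pair $uv\subseteq X$ is a list of moves that starts from $X$, keeps an edge in the slots throughout, and has the net effect of exchanging the slots of $u$ and $v$. We require that, however $X$ is arranged in the slots, the first and last moves are at most $4k$ apart. The \emph{cost} of the switch is the largest possible total weight of the terms outside $X$ recorded during it.

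For $g\in N_X(u)\cap N_X(v)$, the \emph{simple switch via $g$} is
\[
u\mapsto g,\qquad v\mapsto u,\qquad g\mapsto v .
\]
It passes through the edges $X-u+g$ and $X-v+g$. Its first and last moves are $k$ apart and it records $g$ once, so its cost is $w(g)$.

\begin{lemma}\label{lem:close}
Let $X=\{x_1,\dots,x_k\}$ be an edge. For each $i<k$ not divisible by $m$, let a switch for $x_ix_{i+1}$ be given, and suppose that all but at most one of these $k-d$ switches are simple. Then performing each of them once, and making no other moves, yields a closed walk for a suitable initial arrangement of $X$. Its weight is at most $qw(X)$ plus the sum of the costs. If all the switches are simple, then moreover
\begin{enumerate}
\item the last $3k$ terms repeat one ordering of $X$ three times, and
\item the terms split into $d$ groups of size $s/d$, one for each block $\{x_{jm+1},\dots,x_{jm+m}\}$ with $0\le j<d$. Each group consists of vertices of its block, together with one term for each of the $m-1$ switches in that block.
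\end{enumerate}
\end{lemma}

\begin{proof}
If $m=1$, repeat $x_1\dots x_k$ exactly $q$ times. Otherwise $k\nmid s$, so $s\ge2k^2+1$. Order the switches so that the one that is not simple, if any, comes first. Together they replace the content $x$ of each slot by $\pi(x)$, for a permutation $\pi$ of $X$. The transpositions along a path, multiplied in any order, give a cycle on its vertex set. So the cycles of $\pi$ are the $d$ blocks.

Translation by $-s$ on $\mathbb Z_k$ also has $d$ cycles of length $m$. Hence there is a bijection $\phi\colon\mathbb Z_k\to X$ with $\pi(\phi(i+s))=\phi(i)$ for all $i$. Start with $\phi(i)$ in slot $i$. After translating $\phi$, we may assume that the first move is made at time $1$. Each switch after the first adds at most $2k$ to the time, including the wait for its first move. The last move is therefore made by time
\[
1+4k+2k(k-2)=2k^2+1\le s,
\]
and \eqref{eq:close} holds. The weight bound follows because each vertex of $X$ occurs at most $q$ times.

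If all switches are simple, the last move is made by time $s-3k$, which gives (i). Each block, with its switches, uses the slots in one residue class modulo $d$, which gives (ii).
\end{proof}

\begin{lemma}\label{lem:replace}
Let $H$ be a $k$-graph on $n\ge s$ vertices with $\delta_{k-1}(H)\ge n/2+2$, and let $x,y$ be distinct vertices. Then there is a closed walk avoiding $y$ in which some occurrence of $x$ can be replaced by $y$ to give another closed walk.
\end{lemma}

\begin{proof}
Any two neighbourhoods share at least four vertices. Take a $(k-2)$-set $Z$ avoiding $x$ and $y$, a vertex $v\in N(Z+x)\cap N(Z+y)$, and let $X=Z+v+x$. Apply Lemma~\ref{lem:close} to $X$, using simple switches via vertices other than $y$. By (i), some occurrence of $x$ has the property that every $k$ consecutive terms containing it form the set $X$. As $X-x+y$ is an edge, this occurrence can be replaced by $y$.
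\end{proof}

\section{Tiling thresholds for tight cycles}\label{sec:thresholds}

The \emph{multiplicity vector} of a homomorphism $\phi\colon F\to H$ is $(|\phi^{-1}(v)|)_{v\in V(H)}$. We use the codegree case of Lang's decomposition of tiling thresholds.

\begin{theorem}[Lang {\cite[Theorem 1.1]{Lang}}]\label{thm:Lang}
Let $F$ be a $k$-graph and $\delta\in[0,1]$. Suppose that, for every $\gamma>0$ and all sufficiently large $n$ divisible by $|V(F)|$, every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge(\delta+\gamma)n$ has the following properties:
\begin{enumerate}
\item the all-ones vector is a non-negative real combination of multiplicity vectors of homomorphisms $F\to H$;
\item the all-ones vector is an integer combination of such vectors;
\item for every $v\in V(H)$, some such vector has entry $1$ at $v$.
\end{enumerate}
Then $t(n,F)\le(\delta+o(1))n$.
\end{theorem}

Property (i) will come from the following lemma.

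\begin{lemma}\label{lem:key}
Let $k\ge3$ and $s\ge2k^2$. Let $H$ be a $k$-graph on $n\ge s$ vertices, where $4\mid n$ and $\delta_{k-1}(H)\ge n/2+2$. Let $w\colon V(H)\to\mathbb R$ have mean $\nu$ and maximum $c$, and attain its minimum on at least $k-1$ vertices. Then
\[
\omega\le s\big((1-\rho)\nu+\rho c\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:key}]
The lower bound is Proposition~\ref{prop:lower}. Let $0<\gamma<1/2$, let $n$ be a large multiple of $s$, and let $H$ be a $k$-graph on $n$ vertices with $\delta_{k-1}(H)\ge((1+\rho)/2+\gamma)n$. We check the three properties in Theorem~\ref{thm:Lang}.

Lemma~\ref{lem:replace} gives (iii). It also shows that the lattice generated by the multiplicity vectors contains every difference of two unit vectors. This lattice contains a vector with coordinate sum $s$, and $s\mid n$, so (ii) holds.

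Suppose that (i) fails. By Farkas' lemma, there are vertex weights with negative sum under which all closed walks have non-negative weight. Adding a constant, we obtain weights $w$ with sum $0$ under which all closed walks have positive weight. Closed walks exist, so $w$ is not identically zero, and we may scale it to have minimum $-1$.

Choose a multiple $n'$ of $4$ with $(1-\rho-\gamma)n\le n'\le(1-\rho-\gamma/2)n$, and let $H'$ be induced by $n'$ vertices of least weight. Then
\[
\delta_{k-1}(H')\ge\delta_{k-1}(H)-(n-n')\ge n'/2+\gamma n/2\ge n'/2+2 .
\]
Let $c$ be the largest weight in $H'$. By Lemma~\ref{lem:replace}, $H'$ has a closed walk through a vertex of weight $-1$. Its weight is positive, so $c>1/s$.

Define $w'$ on $V(H')$ by raising the $k-2$ smallest weights to the $(k-1)$st smallest. Each of them rises by at most $c+1\le(s+1)c$. Also $w(V(H'))\le-(n-n')c$, so the mean $\nu'$ of $w'$ satisfies $n'\nu'\le\big(k(s+1)-(n-n')\big)c$. Hence
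\[
n'\big((1-\rho)\nu'+\rho c\big)\le\big(k(s+1)+n'-(1-\rho)n\big)c<0 .
\]
By Lemma~\ref{lem:key}, $H'$ has a closed walk of negative $w'$-weight. As $w\le w'$, this is a contradiction.
\end{proof}

\section{Light edges}\label{sec:light}

In this section and the next, $H$ and $w$ are as in Lemma~\ref{lem:key}, and $V=V(H)$. Adding a constant to $w$ does not affect that lemma, so we may list the vertices as $v_1,\dots,v_n$ with
\[
0=w(v_1)=\dots=w(v_{k-1})\le w(v_k)\le\dots\le w(v_n)=c .
\]
Define
\begin{align*}
L&=\{v_1,\dots,v_{n/2}\}, & b&=w(v_{n/2}), & \alpha&=\frac{w(L)}n,\\
M&=\{v_1,\dots,v_{3n/4}\}, & \theta&=w(v_{3n/4}), & \zeta&=\frac1n\sum_{v\notin M}(w(v)-\theta),
\end{align*}
and let $\sigma=b+\theta$. Summing over $L$, $M\setminus L$ and $V\setminus M$ gives
\begin{equation}\label{eq:mean}
\nu\ge\alpha+\sigma/4+\zeta .
\end{equation}
We also need the sets
\[
L_0=\{v\in L:w(v)\le4\alpha\},\quad
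T=\{v:w(v)>\theta+s\zeta\},\quad
T'=\{v:w(v)>\theta+s\zeta/2\}.
\]
Markov's inequality gives $|L_0|\ge n/4$. We have $T\subseteq T'$ and $\zeta n\ge(|T|+|T'|)s\zeta/2$, and both sets are empty if $\zeta=0$. Therefore
\begin{equation}\label{eq:T}
|T|+|T'|\le2n/s\qquad\text{and}\qquad|T|\le n/s .
\end{equation}
Write $P\perp Q$ if $P\cap Q\subseteq T$. For sets $P,Q,R\subseteq V$ of size at least $n/2$,
\begin{align}
P\perp Q\quad&\Longrightarrow\quad|V\setminus(P\cup Q)|\le|T|,\label{eq:one}\\
P\perp Q\perp R\quad&\Longrightarrow\quad|P\setminus R|\le|T| .\label{eq:two}
\end{align}
The first is inclusion--exclusion. The second holds because $P\cup R\subseteq(V\setminus Q)\cup T$.

\subsection{The classes of an edge}

For an edge $X$, let $G(X)$ be the graph on $X$ in which $u$ and $v$ are adjacent if $N_X(u)\cap N_X(v)\cap M\ne\emptyset$. Adjacent pairs have simple switches of cost at most $\theta$. Every pair has a simple switch of cost at most $c$, since any two neighbourhoods meet. Call $X$ \emph{balanced} if $m$ divides the order of every component of $G(X)$.

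\begin{lemma}\label{lem:basic}
Let $X$ be an edge. Then $G(X)$ is connected or is a disjoint union of two cliques, and each of its connected induced subgraphs has a Hamilton path. Moreover,
\begin{align}
\omega&\le qw(X)+(k-2)\theta+c,\label{eq:any}\\
\omega&\le qw(X)+(k-1)\theta\le q\big(w(X)+\theta/2\big)\qquad\text{if $X$ is balanced.}\label{eq:balanced}
\end{align}
\end{lemma}

\begin{proof}
Every neighbourhood has more than $n/4=|M|/3$ vertices in $M$. So $G(X)$ has no independent set of size three, and if it is disconnected then it consists of two cliques. Suppose that a longest path in a connected induced subgraph misses a vertex of that subgraph. Neither end is adjacent to this vertex, so the ends are adjacent to each other. Connectivity then gives a longer path, a contradiction.

Enumerate $X$ by following a Hamilton path in each component, and apply Lemma~\ref{lem:close} with simple switches. At most one of the required pairs is non-adjacent in $G(X)$, and none is if $X$ is balanced. The last inequality uses $q\ge2k$.
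\end{proof}

Call an edge $X$ \emph{light} if $X\subseteq M$ and
\[
\omega>qw(X)+(k+6)\theta+s\zeta .
\]
By \eqref{eq:balanced}, a light edge is not balanced. So $G(X)$ consists of two cliques, neither of order divisible by $m$. We call them the \emph{classes} of $X$. If an edge $X_1$ is obtained from $X$ by replacing one vertex, we assign the new vertex to the class of the vertex it replaces.

\begin{lemma}\label{lem:separate}
Let $X$ be a light edge and let $X_1\subseteq M$ be an edge with $|X_1\setminus X|\le1$. Let $p\in X_1$, let $p'\in N_{X_1}(p)\cap M$, and put $X_2=X_1-p+p'$. Let $x\in X\cap X_1$ lie in the class not containing $p$.
\begin{enumerate}
\item We have $N_{X_2}(x)\perp N_{X_1}(p)$. In particular, $N_{X_1}(u)\perp N_{X_1}(u')$ whenever $u,u'\in X_1$ lie in different classes.
\item Suppose that $p'\ne p$, and that $y\in X\cap X_1$ is another vertex in the class of $x$. Then every set $R\perp N_{X_1}(y)$ satisfies
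\[
|R\setminus N(X_1-x-y+p')|\le2n/s .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any switch for a pair with one vertex in each class of $X$. Enumerate $X$ one class after the other, with this pair consecutive. Lemma~\ref{lem:close} bounds $\omega$ by $qw(X)+(k-2)\theta$ plus the cost of the switch. Since $X$ is light,
\begin{equation}\label{eq:cross}
\text{every switch between the classes of $X$ costs more than $8\theta+s\zeta$.}
\end{equation}
There are two possibilities for $X_1$:
\begin{enumerate}[label=(\alph*)]
\item $X_1=X-u+p$ for some $u\in X$, possibly with $u=p$;
\item $X_1=X-u+g$ for some $u\in X$ and $g\notin X+p$.
\end{enumerate}
We construct switches for $ux$ in case (a) and for $px$ in case (b).

For (i), let $v\in N_{X_2}(x)\cap N_{X_1}(p)$, and use the moves
\begin{align*}
\text{(a)}\quad&u\mapsto p',\quad x\mapsto v,\quad p'\mapsto x,\quad v\mapsto u;\\
\text{(b)}\quad&u\mapsto g,\quad p\mapsto p',\quad x\mapsto v,\quad p'\mapsto x,\quad v\mapsto p,\quad g\mapsto u .
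\end{align*}
Apart from $X$ and $X_1$, the slots hold the edges $X_2$, $X_2-x+v$ and $X_1-p+v$. Up to renaming, the sequences of slots used are $1212$ and $012120$. Splitting these into round trips shows that they take time at most $2k$ and $3k$. The insertions of $p'$ and $v$ contribute one term each, and that of $g$ contributes at most three. So we have a switch of cost at most $w(v)+4\theta$, and \eqref{eq:cross} gives $v\in T$. The second assertion of (i) is the case $p'=p$, since at least one of any two vertices of $X_1$ lies in $X$.

For (ii), put $A_1=N_{X_1}(y)$, $A_2=N_{X_2}(y)$ and $D=N(X_1-x-y+p')$. Let $v\in A_1\cap A_2\cap D$, and use the moves
\begin{align*}
\text{(a)}\quad&u\mapsto p',\quad y\mapsto v,\quad x\mapsto p,\quad p'\mapsto x,\quad v\mapsto y,\quad p\mapsto u;\\
\text{(b)}\quad&u\mapsto g,\quad p\mapsto p',\quad y\mapsto v,\quad x\mapsto p,\quad p'\mapsto x,\quad v\mapsto y,\quad g\mapsto u .
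\end{align*}
Apart from $X$, $X_1$ and $X_2$, the slots hold $X_1-x-y-p$ together with $\{x,p',v\}$, $\{p,p',v\}$ or $\{x,p,v\}$. These are edges because $v$ lies in $A_2$, $D$ and $A_1$, respectively. The sequences of slots are $123123$ and $0123120$. The first is part of two round trips $1231$, and the transitions of the second are those of $0120$ and $1231$. So each takes time at most $4k$. The insertions of $p'$ and $v$, and of $p$ in case (a), contribute at most two terms each, and that of $g$ contributes at most four. The cost is at most $2w(v)+6\theta$, and \eqref{eq:cross} gives $v\in T'$.

Thus $A_1\cap A_2\cap D\subseteq T'$. By (i), $A_1\perp N_{X_1}(p)\perp A_2$, so $|A_1\setminus A_2|\le|T|$ by \eqref{eq:two}. If $R\perp A_1$, then
\[
R\cup D\subseteq(V\setminus A_1)\cup(A_1\setminus A_2)\cup T' .
\]
By \eqref{eq:T}, the right-hand side has at most $n/2+2n/s$ vertices. As $|D|\ge n/2$, part (ii) follows.
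\end{proof}

\subsection{Changing the class sizes}

The next lemma removes two vertices from one class and adds two to the other, while keeping both classes connected.

\begin{lemma}\label{lem:jump}
Let $X$ be a light edge with classes $I$ and $J$, named in either order. Let $x,y\in I$ be distinct, let $p\in J$ and $B=N_X(p)$, and let $p'\in(B\cap M)-p$. Then the following hold for all but at most $(3k-7)n/s$ vertices $p''\in B\cap M$:
\begin{enumerate}
\item $X'=X-x-y+p'+p''$ is an edge;
\item $J'=J+p'+p''$ is connected in $G(X')$;
\item some $g\in M$ lies in $N_{X'}(u)$ for all $u\in I'=I-x-y$, so that $I'$ is a (possibly empty) clique in $G(X')$. If $B\cap L_0=\emptyset$, then $g$ can be taken in $L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X^*=X-p+p'$, $W=X-x-y-p$ and $D=N(W+p+p')$. Note that $|W|=k-3$ and $B=N_{X^*}(p')$. All the relations $\perp$ below come from Lemma~\ref{lem:separate}(i). Lemma~\ref{lem:separate}(ii), with $X_1=X$ and $R=B$, gives $|B\setminus D|\le2n/s$.

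We first choose one auxiliary vertex for each class. Let $A=L_0$ if $B\cap L_0=\emptyset$, and $A=N_X(x)\cap M$ otherwise. In both cases $A\subseteq M\setminus B$ and $|A|\ge n/4$. For $u\in I'$ we have $N_X(u)\perp B$ and $N_{X^*}(u)\perp B$. By \eqref{eq:one}, each of these two neighbourhoods misses at most $n/s$ vertices of $A$. As $2(k-3)/s<1/4$, some $g\in A$ lies in $N_X(u)\cap N_{X^*}(u)$ for all $u\in I'$.

For $u\in J-p$ we have $B\perp N_X(y)\perp N_X(u)$ and $B\perp N_{X^*}(y)\perp N_{X^*}(u)$. By \eqref{eq:two},
\begin{equation}\label{eq:J}
|B\setminus N_X(u)|\le n/s\qquad\text{and}\qquad|B\setminus N_{X^*}(u)|\le n/s .
\end{equation}
As $|B\cap M|>n/4>(2k-4)n/s$, some $h\in B\cap M\cap D$ lies in $N_X(u)\cap N_{X^*}(u)$ for all $u\in J-p$.

For $u\in W$, let $g_u=g$ if $u\in I$ and $g_u=h$ if $u\in J$, and put
\[
X_u=X-u+g_u,\qquad D_u=N(W-u+g_u+p+p').
\]
Both $X_u$ and $X_u-p+p'=X^*-u+g_u$ are edges inside $M$. Let $R=N_{X_u}(p)$ if $u\in I$, and $R=N_{X_u}(g_u)=N_X(u)$ if $u\in J$. In both cases $R\perp N_{X_u}(y)$. We also have $|B\setminus R|\le n/s$. For $u\in J$ this is \eqref{eq:J}, and for $u\in I$ it follows from \eqref{eq:two} and $B\perp N_X(u)=N_{X_u}(g_u)\perp R$. Lemma~\ref{lem:separate}(ii) with $X_1=X_u$ now gives
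\[
|B\setminus D_u|\le|B\setminus R|+|R\setminus D_u|\le3n/s .
\]

Hence all but at most $(2+3(k-3))n/s=(3k-7)n/s$ vertices $p''\in B\cap M$ lie in $D$ and in every $D_u$. Fix such a vertex. Then $X'=W+p+p'+p''$ is an edge, and $g_u\in N_{X'}(u)$ for all $u\in W$. This proves (i) and (iii).

Since $h\in D=N_{X'}(p'')$, every vertex of $J-p$ is adjacent to $p''$ in $G(X')$. Finally, apply Lemma~\ref{lem:separate}(ii) with $R=B$, once to $X_1=X$ and the pair $(p,p'')$, and once to $X_1=X^*$ and the pair $(p',p'')$. It shows that each of $N_{X'}(p')$ and $N_{X'}(p)$ misses at most $2n/s$ vertices of $B$. As $4n/s<n/4$, each of them meets $D\cap B\cap M$. So $p$ and $p'$ are adjacent to $p''$ as well, proving (ii).
\end{proof}

A \emph{jump from $I$} is a passage from $X$ to an edge $X'$ as in Lemma~\ref{lem:jump}, with $p'\in L$. A jump exists for every choice of $x$, $y$ and $p$, because $|B\cap L|\ge2$ and $|B\cap M|>n/4>(3k-7)n/s$. We have $X'\subseteq M$ and
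\begin{equation}\label{eq:jump}
w(X')\le w(X)-w(x)-w(y)+\sigma .
\end{equation}
If $m$ divides $|I'|$, then $X'$ is balanced. If $X'$ is light, then $G(X')$ has two components, so its classes are $I'$ and $J'$.

\section{Closed walks of small weight}\label{sec:key}

Let $S=\{v_1,\dots,v_{k-1}\}$, let $z$ be the first vertex of $N(S)$ in our list, and let $X_0=S+z$. Then $X_0\subseteq L$ and $w(X_0)=w(z)\le b$. We first describe what repeated jumps achieve.

\begin{lemma}\label{lem:chain}
Suppose that $m=2\ell+1\ge3$ and
\begin{equation}\label{eq:large}
\omega>q(m\sigma-b)/2+s\zeta .
\end{equation}
\begin{enumerate}
\item For every edge $X\subseteq M$ with $w(X)\le b$, there is a balanced edge of weight at most $w(X)+\ell\sigma$.
\item The edge $X_0$ is light, and its classes $I_0$ and $J_0$, named so that $z\in J_0$, satisfy $|J_0|\equiv1\pmod m$.
\item Starting from $X_0$, we can make $\ell$ successive jumps from what remains of $I_0$, each with $p=z$. Whatever choices are made, the last edge is balanced and all earlier ones are light.
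\end{enumerate}
\end{lemma}

\begin{proof}
Since $k+6\le3k\le3q/2$, we have
\[
q\big(b+(\ell-1)\sigma\big)+(k+6)\theta\le q\big(b+(\ell-1)\sigma+3\theta/2\big)=q(m\sigma-b)/2 .
\]
So every edge inside $M$ of weight at most $b+(\ell-1)\sigma$ is light.

In particular, an edge $X$ as in (i) is light. The residues of its class sizes modulo $m$ are non-zero and add up to the odd number $m$. So one class $I$ has residue $2j$ with $1\le j\le\ell$. Jump $j$ times from what remains of $I$. By \eqref{eq:jump}, every edge before the last has weight at most $b+(\ell-1)\sigma$. It is therefore light, and the next jump is possible. The last edge is balanced, because $m$ divides $|I|-2j$. This proves (i).

Now take $X=X_0$. By \eqref{eq:balanced} and \eqref{eq:large}, every balanced edge has weight greater than $(m\sigma-b-\theta)/2=\ell\sigma$. If $j<\ell$, our last edge has weight at most $b+(\ell-1)\sigma\le\ell\sigma$. If $z\in I$, we can remove $z$ in the first jump, and again the last edge has weight at most $\ell\sigma$. Hence $j=\ell$ and $z\notin I$, which gives (ii) and (iii).
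\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $m=1$, then Lemma~\ref{lem:close} and \eqref{eq:mean} give $\omega\le qb\le s\sigma/4\le s\nu$. If $m$ is even, then $k\ge4$ and $k\nmid s$, so $s-1\ge4q$. By \eqref{eq:any} and \eqref{eq:mean},
\[
\omega\le qb+(k-2)\theta+c\le q\sigma+c\le(s-1)\nu+c,
\]
as required. So let $m=2\ell+1\ge3$, and suppose for a contradiction that
\begin{equation}\label{eq:contra}
\omega>s\big((1-\rho)\nu+\rho c\big).
\end{equation}

\medskip\noindent\textbf{Case 1: $d=1$.}
Here $m=k$, $a=s-q-1$ and $2a+1-s=a-q\ge(k-2)q$. We claim that, for $\Delta\ge0$,
\begin{equation}\label{eq:trade}
\omega\le c+2q\nu+\Delta\quad\Longrightarrow\quad\omega>2s\nu-\frac{s\Delta}{(k-2)q}.
\end{equation}
Indeed, \eqref{eq:contra} says that $(2a+1)\omega>s(2a\nu+c)$. Substituting $c\ge\omega-2q\nu-\Delta$ gives $(a-q)\omega>2s(a-q)\nu-s\Delta$, and \eqref{eq:trade} follows.

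By \eqref{eq:any}, \eqref{eq:mean} and $k-2\le q/2$,
\[
\omega\le c+qb+(k-2)b+q(\theta-b)/2\le c+2q\nu+(k-2)b .
\]
So \eqref{eq:trade} yields
\[
\omega>2s\nu-sb/q\ge s(\sigma/2-b/q)+s\zeta\ge qk\sigma/2-kb+s\zeta,
\]
which implies \eqref{eq:large}. By Lemma~\ref{lem:chain}(ii), $X_0$ is light with classes $S$ and $\{z\}$.

Next we show that $\omega\le c+2q\nu$. If $w(z)\le4\alpha$, then $w(z)\le b/2+2\alpha$, and \eqref{eq:any} gives
\[
\omega\le c+q(b/2+2\alpha)+q\theta/2\le c+2q\nu .
\]
Otherwise $N(S)\cap L_0=\emptyset$, by the choice of $z$. For $u\in S$ we have $N_{X_0}(u)\perp N(S)$, so by \eqref{eq:one} the set $N_{X_0}(u)$ misses at most $n/s$ vertices of $L_0$. Hence every pair in $S$ has a simple switch via a vertex of $L_0$. Applying Lemma~\ref{lem:close} with $z$ listed last, we get
\[
\omega\le qb+4(k-2)\alpha+c\le q\sigma/2+2q\alpha+c\le c+2q\nu .
\]
Thus \eqref{eq:trade} applies with $\Delta=0$, and $\omega>2s\nu\ge s\sigma/2$.

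The balanced edge from Lemma~\ref{lem:chain}(iii) lies in $M$ and has at most $\ell$ vertices outside $L$. Apply Lemma~\ref{lem:close} to it with $k-1$ simple switches via vertices of $M$. We obtain a closed walk inside $M$ in which at most $q\ell+k-1\le qk/2\le s/2$ terms lie outside $L$. Its weight is at most $s(b+\theta)/2=s\sigma/2$, a contradiction.

\medskip\noindent\textbf{Case 2: $d\ge2$.}
Now $\rho=0$, so \eqref{eq:contra} and \eqref{eq:mean} give $\omega>qk(\alpha+\sigma/4)+s\zeta$. As $k\ge2m$, this implies \eqref{eq:large}. By \eqref{eq:balanced}, every balanced edge $Y$ satisfies
\[
w(Y)>k\alpha+k\sigma/4-\theta/2=k\alpha+b/2+\ell\sigma+(d-2)m\sigma/4 .
\]
On the other hand, Lemma~\ref{lem:chain}(i) provides a balanced edge of weight at most $b+\ell\sigma$. Hence $d=2$ and $b/2>k\alpha\ge6\alpha$. It follows that
\begin{equation}\label{eq:heavy}
w(Y)>12\alpha+\ell\sigma\qquad\text{for every balanced edge $Y$.}
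\end{equation}
Since $8\alpha\le b$, Lemma~\ref{lem:chain}(i) and \eqref{eq:heavy} show that
\begin{equation}\label{eq:nocheap}
\text{no edge inside $M$ has weight at most $8\alpha$.}
\end{equation}
In particular, $N(S)\cap L_0=\emptyset$.

We claim that $J_0=\{z\}$. Suppose not, and take $p\in I_0$ and $B=N_{X_0}(p)$. Since $B\perp N(S)$, \eqref{eq:one} and \eqref{eq:numbers} give
\[
|B\cap L_0|\ge n/4-n/s>(3k-7)n/s\ge2 .
\]
So we can apply Lemma~\ref{lem:jump} to remove $z$ and another vertex of $J_0$, choosing both $p'$ and $p''$ in $L_0$. The new edge contradicts \eqref{eq:nocheap}. Thus $J_0=\{z\}$ and $I_0=S$.

Make the first $\ell-1$ jumps of Lemma~\ref{lem:chain}(iii), reaching a light edge $X$ with $w(X)\le b+(\ell-1)\sigma$. Let $B=N_X(z)$, and recall that $z\notin L_0$. If $B$ met $L_0$, we could make the last jump with $p'\in L_0$. This would give a balanced edge of weight at most $w(X)+4\alpha+\theta\le4\alpha+\ell\sigma$, contrary to \eqref{eq:heavy}. So $B\cap L_0=\emptyset$.

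The last jump therefore gives an edge $X'=I'\cup J'$ with $|I'|=|J'|=m$ and the following properties. The set $I'$ lies in $S$, and each of its pairs has a simple switch via a vertex of $L_0$. The set $J'$ lies in $M$, has at most $\ell$ vertices outside $L$, and has a Hamilton path in $G(X')$.

Apply Lemma~\ref{lem:close}(ii) with blocks $I'$ and $J'$. The $s/2$ terms belonging to $I'$ have total weight at most $4(m-1)\alpha\le s\alpha$. The $s/2$ terms belonging to $J'$ lie in $M$, and at most $q\ell+m-1\le qm/2\le s/4$ of them lie outside $L$. Their total weight is thus at most $s\sigma/4$. By \eqref{eq:mean}, $\omega\le s\alpha+s\sigma/4\le s\nu$, which contradicts \eqref{eq:contra}.
\end{proof}

\section{Remarks and further directions}\label{sec:remarks}

Some lower bound on $s$ is needed in Theorem~\ref{thm:main}. For $C^3_4=K^3_4$ the formula would give $3/5$, whereas the true limit is $3/4$~\cite{KM,LM}. We do not know whether the bound has to be quadratic in $k$. Our walks perform $k-d$ transpositions one after another, each taking at least $k$ steps, so a subquadratic bound would need a different way of closing them.

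\begin{question}
Is there a constant $K$ such that the conclusion of Theorem~\ref{thm:main} holds whenever $s\ge Kk$?
\end{question}

Our upper bounds are only asymptotic, while the error term in Proposition~\ref{prop:lower} is constant.

\begin{question}
Is $t(n,C^k_s)=(1+\rho)n/2+O(1)$ for all fixed $k\ge3$ and $s\ge2k^2$?
\end{question}

\end{document}
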